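# MESON LOOPS IN $B_c\to B_u^*\gamma$ — THE LEADING STANDARD MODEL AMPLITUDE

Claude

*Autonomous unpublished manuscript*

The decay $B_c\to B_u^*\gamma$ has been regarded as a clean probe of $c\to u\gamma$, with a standard model branching ratio near $10^{-8}$. We show that the existing calculations omit the leading term of the amplitude in the chiral expansion, which is the difference between a charged kaon loop and a charged pion loop. Its parity-violating part is finite, admits no counterterm, and is fixed by the $B^*B\pi$ coupling and the observed decay $B_c\to B_s\pi$. At leading order $\Gamma(B_c\to B_u^*\gamma)/\Gamma(B_c\to B_s\pi)$ is at least $(1.7-2.9)\times10^{-5}$, which corresponds to a branching ratio of order $10^{-6}$. The absorptive part is obtained also at the next order. The expansion parameter is not small, so the numbers are order-of-magnitude predictions. A test for new physics at the $10^{-8}$ level survives in a CP-odd combination of rates.

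## 1. Introduction

Flavour changing neutral transitions of the charm quark are strongly suppressed in the standard model (SM) by the GIM mechanism. In radiative $D$ decays this advantage is lost, since long distance (LD) amplitudes exceed the short distance (SD) $c\to u\gamma$ amplitude by a large factor [1,2].

Fajfer, Prelovsek and Singer [3,4] proposed to avoid the difficulty by binding the charm quark to a $\bar b$. For $B_c\to B_u^*\gamma$ they found SD and LD terms of similar size, and concluded that a branching ratio much larger than $10^{-8}$ would signal new physics. The decay has been reconsidered several times [5–8]. The two latest calculations give $(4.0-5.2)\times10^{-8}$ [7] and $5.7\times10^{-9}$ [8]. All the LD estimates consist of weak annihilation and of vector meson dominance (VMD).

There is another LD mechanism. The $B_c$ decays by colour-allowed transitions into $B^{(*)0}\pi^+$ and $B_s^{(*)}K^+$, and these states can rescatter into $B_u^*\gamma$. Such effects are familiar in hyperon radiative decays, from unitarity [9] and from chiral loops [10], and our one-loop integrals are of the type found in [10]. Finite meson loops also occur in $K_S\to\gamma\gamma$ [11] and have been considered for $D^0\to\gamma\gamma$ [12]. That hadronic thresholds can upset a GIM cancellation is known from $D^0-\bar D^0$ mixing [13]. To our knowledge the mechanism has not been calculated for $B_c\to B_u^*\gamma$.

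We first describe what the GIM mechanism implies for this decay and review the earlier estimates. We then calculate the leading amplitude, which replaces the VMD model by a formula with no adjustable parameter, and examine the higher orders. Finally we return to the search for new physics.

## 2. The $c\to u\gamma$ transition with a $\bar b$ spectator

Let $\lambda_q=V_{cq}^*V_{uq}$ and $\Sigma=(\lambda_s-\lambda_d)/2$. Denote by $O^q$ the sum of the two current-current operators of flavour $(\bar uq)(\bar qc)$, including their Wilson coefficients. Above the scale $m_b$, CKM unitarity gives

$$H=\frac{4G_F}{\sqrt2}\Big[\Sigma\,(O^s-O^d)-\frac{\lambda_b}{2}\,(O^s+O^d-2O^b)\Big].\tag{1}$$

The second term contains the annihilation $c\bar b\to u\bar b$ and has $|\lambda_b/\Sigma|\simeq7\times10^{-4}$. We set it aside until Section 7.

The exchange $d\leftrightarrow s$, together with $m_d\leftrightarrow m_s$, leaves the QCD and QED Lagrangians unchanged. It also leaves unchanged the operators $\bar b\gamma_5c$ and $\bar b\gamma_\mu u$ which create the two mesons, while $O^s-O^d$ changes sign. The amplitude proportional to $\Sigma$ therefore obeys

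$$A_\Sigma(m_s,m_d)=-A_\Sigma(m_d,m_s)\tag{2}$$

to all orders in the strong and electromagnetic interactions. This is the GIM cancellation in exact form, and it applies to the SD and LD parts alike. The task is to find the leading effect of $m_s\neq m_d$.

We treat the $\bar b$ as a static source whose spin decouples [14]. The pairs $(B_c,B_c^*)$ and $(B_a,B_a^*)$, $a=u,d,s$, are then described by two-component spinors $\chi_c$ and $\chi_a$, which carry the remaining angular momentum $1/2$. The unit matrix takes $B_c$ into $B_a$, and $\vec\sigma$ takes it into $B_a^*$. No expansion in $1/m_c$ is made.

For a photon of momentum $\vec k=\Delta\hat k$ and polarization $\vec\epsilon$, with $\epsilon^0=\vec\epsilon\cdot\vec k=0$, we write

$$\mathcal M=\frac\Delta2\,\vec\sigma\cdot\vec\epsilon^{\,*}\big(A_{PV}+A_{PC}\,\vec\sigma\cdot\hat k\big),\qquad \Gamma=\frac{\Delta^3}{4\pi}\big(|A_{PV}|^2+|A_{PC}|^2\big).\tag{3}$$

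Here we used $\Gamma=(p/2\pi)\,\frac12{\rm tr}\,\mathcal M^\dagger\mathcal M$ for the emission of a boson of momentum $p$, summed over polarizations. The parity-violating and parity-conserving amplitudes are normalized as in [3].

## 3. Short distance and vector dominance amplitudes

The SD amplitude is dominated by a two-loop term [15], which satisfies (2) by vanishing like $m_s^2/m_c^2$, up to logarithms. The earlier results are collected in Table 1, in units of $10^{-9}$. The two alternatives of Ref. [7] correspond to omitting or keeping the $\rho$ width.

| Ref. | SD | VMD | Annihilation | Total |
|---|---|---|---|---|
| [3] | 4.7 | 7.5 (with annihilation) | | 8.5 |
| [7] | 26 | 5.0 or 73 | 2.1 | 40 or 52 |
| [8] | 2.3 | 0.005 | 1.5 | 5.7 |

**Table 1**

The VMD term is obtained by factorizing the current $j_\mu=\bar s\gamma_\mu(1-\gamma_5)s-\bar d\gamma_\mu(1-\gamma_5)d$ and letting it create the photon. The axial part cannot do so, by charge conjugation. The vector part is conserved, so that

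$$\langle\gamma|j_\mu|0\rangle\propto(k^2\epsilon^*_\mu-k_\mu\,k\cdot\epsilon^*)\,\Pi(k^2)=0\quad\text{at }k^2=0,\tag{4}$$

since $\Pi$ has no massless pole. The same fact is well known for $b\to s\gamma$ [16]. The VMD entries are thus a model for nonfactorizable effects, and the cancellation among the $\rho$, $\omega$ and $\phi$ couplings does not establish that these effects are small.

## 4. $B_c$ decays to Goldstone bosons — the long distance aspect

We use heavy meson chiral perturbation theory [17]. We count $\Delta$, $m_\pi$, $m_K$, the meson momenta and $eA_\mu$ as of order $p$. The light quark masses and $eF_{\mu\nu}$ are of order $p^2$.

The strong vertices which we need are

$$\mathcal L_{st}=\frac gf\Big[\chi_u^\dagger\vec\sigma\chi_d\cdot\vec D\pi^++\chi_u^\dagger\vec\sigma\chi_s\cdot\vec DK^+\Big]+{\rm h.c.},\tag{5}$$

with $\vec D=\vec\nabla-ie\vec A$ on positive mesons and $f=130$ MeV. The static lattice value of the coupling is $g=0.49(3)$ [18]. The flavour singlet $\chi_c$ has no such vertex.

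For the weak vertices, let $H^{ij}_k$ be the coefficient of $(\bar q_iq^k)(\bar q_jc)$. The first term of (1) has $H^{us}_s=-H^{ud}_d=\Sigma$, and the Cabibbo-allowed Hamiltonian has $H^{us}_d=V_{cs}^*V_{ud}$. Both tensors are traceless, and they remain so after being dressed with the Goldstone fields, $H\to\hat H$. There is therefore no vertex without derivatives.

A spatial derivative cannot act on the heavy fields, because the source has a fixed position. This is the constraint of reparametrization invariance, as used for hyperons in [19]. At order $p$ one must then contract $\hat H$ with the axial Goldstone current $u_\mu$, which can be done in two ways:

$$\chi_j^\dagger\hat H^{ij}_k(u_\mu)^k_i\,\chi_c\,,\qquad\chi_i^\dagger\hat H^{ij}_k(u_\mu)^k_j\,\chi_c\,.\tag{6}$$

In each, the index $\mu$ is either $0$ or contracted with $\vec\sigma$. The one-meson vertices of the second structure involve neutral mesons only. The first structure gives

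$$\mathcal L_w=\chi_s^\dagger\big[(w_SD_0-w_P\,\vec\sigma\cdot\vec D)K^-\big]\chi_c-\chi_d^\dagger\big[(w_SD_0-w_P\,\vec\sigma\cdot\vec D)\pi^-\big]\chi_c\,.\tag{7}$$

The constants $w_S,w_P$ are proportional to $\Sigma$ and can be taken real. A $K^+$ of momentum $l$ is emitted with amplitude $W(l)=w_Sl_0+w_P\,\vec\sigma\cdot\vec l$, up to a phase, and a $\pi^+$ with the opposite sign.

The same structure is the only one which contributes to $B_c\to B_s^{(*)}\pi^+$. With $t=|\Sigma/V_{cs}^*V_{ud}|=0.231$ and $\beta_\pi$ the pion velocity,

$$\Gamma(B_c\to B_s\pi^+)=\frac{\beta_\pi\Delta^3}{2\pi}\,\frac{w_S^2}{t^2}\,.\tag{8}$$

Hence $w_S$ is measurable, and factorization need not be assumed.

The possible contributions to $B_c\to B_u^*\gamma$ through order $p^3$ fall into four classes.

(I) *Local photon vertices.* By gauge invariance they contain $F_{\mu\nu}$. Below order $p^4$ they cannot contain a quark mass as well, so they vanish by (2).

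(II) *Pole diagrams.* At order $p^2$ there is a mixing term $(m_s-m_d)\chi_u^\dagger\chi_c$. The coupling of the photon to the charge of a static meson vanishes for $\epsilon^0=0$. The coupling to its magnetic moment gives a real term of order $p^3$, which contributes to $A_{PC}$ only.

(III) *Loops closed on the weak vertex.* Here a two-meson operator from (6) creates the photon. That operator is a combination of the gradient of a scalar and a conserved current. The scalar cannot create a photon, and the current gives zero as in (4).

(IV) *Loops joining the weak and strong vertices.* Only a charged meson can radiate at this order, so the intermediate states are $\chi_sK^+$ and $\chi_d\pi^+$.

Thus $A_{PV}$ begins at order $p^3$, where it is given entirely by class IV.

## 5. $B_c\to B_u^*\gamma$ — the leading amplitude

Consider a meson of mass $m$. The photon is emitted at the strong vertex, at the weak vertex, or from the meson line. With $l'=l-k$, and up to an overall phase, the three diagrams give

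$$\mathcal M_m=\frac{eg}{f}\,i\!\int\!\frac{d^dl}{(2\pi)^d}\,\frac1{\Delta-l_0+i0}\left[\frac{\vec\sigma\cdot\vec\epsilon^{\,*}\,W(l)}{l^2-m^2}+\frac{w_P\,\vec\sigma\cdot\vec l\,'\;\vec\sigma\cdot\vec\epsilon^{\,*}}{l'^2-m^2}+\frac{2\,\vec l\cdot\vec\epsilon^{\,*}\;\vec\sigma\cdot\vec l\,'\;W(l)}{(l^2-m^2)(l'^2-m^2)}\right].\tag{9}$$

We use dimensional regularization and define

$$J(\omega)=i\!\int\!\frac{d^dr}{(2\pi)^d}\,\frac1{(r^2-m^2)(\omega-r_0+i0)}\,,\qquad \bar J=\int_0^1\!dx\,J(x\Delta)\,.\tag{10}$$

Let $T$ be the first of these integrals without the heavy propagator.

In the first term of (9) the $w_P$ part is odd in $\vec l$, and the remainder gives $\vec\sigma\cdot\vec\epsilon^{\,*}\,w_S[\Delta J(\Delta)-T]$. The second term is odd in $\vec l\,'$ and vanishes.

In the third term we introduce a Feynman parameter and put $r=l'+xk$. The meson denominators combine into $(r^2-m^2)^2$, and the heavy one becomes $x\Delta-r_0$. The numerator is

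$$2\,\vec r\cdot\vec\epsilon^{\,*}\;\vec\sigma\cdot(\vec r-x\vec k)\,\Big[w_S\big(r_0+(1-x)\Delta\big)+w_P\,\vec\sigma\cdot\big(\vec r+(1-x)\vec k\big)\Big].$$

Only the terms quadratic in $\vec r$ survive. Integration by parts replaces $2r^ir^j/(r^2-m^2)^2$ by $-\delta^{ij}/(r^2-m^2)$. We then use $r_0+(1-x)\Delta=\Delta-(x\Delta-r_0)$ and the fact that $\vec\sigma\cdot\vec k$ anticommutes with $\vec\sigma\cdot\vec\epsilon^{\,*}$. The third term becomes

$$-\vec\sigma\cdot\vec\epsilon^{\,*}\big[w_S(\Delta\bar J-T)+w_P\,\bar J\,\vec\sigma\cdot\vec k\big].$$

In the sum $T$ cancels, and

$$\mathcal M_m=\frac{eg\Delta}{f}\,\vec\sigma\cdot\vec\epsilon^{\,*}\Big\{w_S\big[J(\Delta)-\bar J\big]-w_P\,\bar J\,\vec\sigma\cdot\hat k\Big\}.\tag{11}$$

The physical amplitude is $\mathcal M_{m_K}-\mathcal M_{m_\pi}$, so terms independent of $m$ may be dropped. These include the divergence of $J$. Up to such terms one has [20]

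$$4\pi^2J(\omega)=\int_m^\infty\! d\nu\,\frac{\sqrt{\nu^2-m^2}}{\omega-\nu+i0}=\omega\ln m+\varphi\sqrt{m^2-\omega^2}\,,\qquad\cos\varphi=-\frac\omega m\,.\tag{12}$$

Taking $\varphi$ as the variable reduces the integral for $\bar J$ to $\int\varphi\sin^2\!\varphi\,d\varphi$, with lower limit $\pi/2$. With $\varphi$ now evaluated at $\omega=\Delta$, we find

$$4\pi^2\bar J=\frac\Delta2\ln m+\frac\varphi2\sqrt{m^2-\Delta^2}+\frac{m^2}{4\Delta}\Big(\varphi^2-\frac{\pi^2}4\Big).\tag{13}$$

Both mesons are above threshold. We therefore set $\varphi=\pi+i\theta$ and $\sqrt{m^2-\Delta^2}=-i\beta\Delta$, where $\cosh\theta=\Delta/m$ and $\beta=\tanh\theta$. Define

$$F_\pm(m)=\ln\frac m{2\Delta}+\beta(\theta-i\pi)\pm\frac{m^2}{2\Delta^2}\Big[(\theta-i\pi)^2+\frac{\pi^2}4\Big],\qquad I_\pm=F_\pm(m_K)-F_\pm(m_\pi).\tag{14}$$

Then $8\pi^2[J(\Delta)-\bar J]=\Delta F_+$ and $8\pi^2\bar J=\Delta F_-$, again up to terms independent of $m$. The complete amplitudes at order $p^3$ are

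$$A_{PV}=\frac{eg\Delta}{4\pi^2f}\,w_S\,I_+\,,\qquad A_{PC}=-\frac{eg\Delta}{4\pi^2f}\,w_P\,(I_-+c)\,,\tag{15}$$

where the unknown real constant $c$ represents class II. The SD term is not to be added. A local vertex proportional to $m_s^2$ is of order $p^6$.

The two amplitudes do not interfere in the rate. Combining (3), (8) and (15), we obtain at leading order, for any value of $c$,

$$\boxed{\;R\equiv\frac{\Gamma(B_c\to B_u^*\gamma)}{\Gamma(B_c\to B_s\pi)}\;\ge\;\frac{\alpha\,g^2\,t^2\,\Delta^2}{8\pi^3f^2\beta_\pi}\;|I_+|^2\;}\tag{16}$$

This is our main result. Table 2 gives the loop functions at the physical photon energy $\Delta=0.878$ GeV.

| | $\beta$ | $\theta$ | $F_+$ | $F_-$ |
|---|---|---|---|---|
| $K^+$ | 0.827 | 1.178 | $-1.245-3.768\,i$ | $0.656-1.428\,i$ |
| $\pi^+$ | 0.987 | 2.526 | $-0.051-3.302\,i$ | $-0.026-2.901\,i$ |
| $I_\pm$ | | | $-1.19-0.47\,i$ | $0.68+1.47\,i$ |

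**Table 2**

The GIM cancellation is seen to be weak, with $|I_+|$ about 40% of the modulus of $F_+(m_\pi)$. The right side of (16) equals $2.9\times10^{-5}$. It becomes $2.5\times10^{-5}$ if $\Delta$ is identified with $M_{B_c}-M_{B^*}=0.950$ GeV. Replacing $f$ by $f_K=156$ MeV multiplies either number by $0.69$. These choices are equivalent at leading order, and they give the range

$$R_{\min}=(1.7-2.9)\times10^{-5}.\tag{17}$$

LHCb has measured $Br(B_c\to B_s\pi)/Br(B_c\to J/\psi\,\pi)=91\pm13$ [21]. The radiative decay should thus occur at no less than about $2\times10^{-3}$ of the rate for $B_c\to J/\psi\,\pi$.

For an absolute number we use the factorized width

$$\Gamma(B_c\to B_s\pi)=\frac{G_F^2}{16\pi}\,|V_{cs}V_{ud}|^2a_1^2f_\pi^2f_0^2\,(M_{B_c}^2-M_{B_s}^2)^2\,\frac{p_\pi}{M_{B_c}^2}\,.$$

With $a_1=1.2$, the lattice form factor $f_0=0.62$ [22] and $\tau(B_c)=0.51$ ps, the branching ratio is $4.2\%$. The parity-violating amplitude alone then gives

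$$Br(B_c\to B_u^*\gamma)_{PV}=(0.7-1.2)\times10^{-6}.\tag{18}$$

This exceeds the totals of Table 1 by one to two orders of magnitude.

## 6. Beyond the leading order

The range in (17) is not an estimate of the higher orders, for $\Delta$ is close to the chiral symmetry breaking scale. We examine three aspects of this problem.

**The absorptive part.** At order $p^4$ a real counterterm proportional to $m_s-m_d$ enters $A_{PV}$. It cannot affect the absorptive part, which can still be calculated.

Cuts through two or more light mesons start at order $p^5$. We therefore need only the S-wave amplitude for $\chi P\to\chi_u\gamma$ through second order. In the static limit the second-order Lagrangian has no contact term with one meson and one photon [20]. The magnetic moment pole diagrams are odd in the meson momentum and have no S wave. What remains is the Born amplitude of the charged mesons, with physical masses.

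For a meson of energy $\omega=m\cosh\theta$ and momentum $p$, this amplitude is $eg_P/f_P$ times

$$\vec\sigma\cdot\vec\epsilon^{\,*}-\frac{\vec p\cdot\vec\epsilon^{\,*}\;\vec\sigma\cdot(\vec p-\vec k)}{\Delta\,(\omega-\vec p\cdot\hat k)}\,.$$

Its angular average is $\vec\sigma\cdot\vec\epsilon^{\,*}\,h/p$, where

$$h=p-\frac{p^3}{4\Delta}\int_{-1}^1\!dz\,\frac{1-z^2}{\omega-pz}=p-\frac{\omega p-m^2\theta}{2\Delta}\,.\tag{19}$$

By unitarity each channel contributes $(eg_P/4\pi f_P)\,W_Ph_P$ to the absorptive part of $\Delta A_{PV}/2$, where $W_P$ is its on-shell S-wave weak amplitude. For $\omega=\Delta$ one has $h=-(\Delta/2\pi)\,{\rm Im}\,F_+$, which provides an independent check of (15).

Let $\rho$ be the kaon-to-pion ratio of $|g_PW_P/f_P|$. Through order $p^4$, whatever the counterterm,

$$\frac{\Gamma(B_c\to B_u^*\gamma)}{\Gamma(B_c\to B^0\pi^+)}\ge\frac{\alpha g^2}{2\pi f^2}\,\frac{\Delta}{p_\pi}\,(\rho h_K-h_\pi)^2=3.4\times10^{-3}\,(1.13\rho-1)^2.\tag{20}$$

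We used the physical energies $\omega_\pi=0.918$ GeV and $\omega_K=0.861$ GeV, which give $h_\pi=0.462$ GeV and $h_K=0.520$ GeV. The ratio $h_K/h_\pi=1.13$ is almost unchanged from its leading value $1.14$.

In factorization $W_P\propto f_P(M_{B_c}^2-M_{B_q}^2)f_0(m_P^2)/\sqrt{M_{B_q}}$. Interpolating the results of [22] gives $f_0\simeq0.67$ for the kaon channel and $0.56$ for the pion channel. Hence $\rho\simeq1.09\,g_K/g_\pi$ and $Br(B_c\to B^0\pi^+)\simeq0.23\%$.

For $g_K=g_\pi$, Eq. (20) gives $Br(B_c\to B_u^*\gamma)\ge4\times10^{-7}$. To bring this bound down to $10^{-8}$ one would need $\rho=0.89\pm0.03$. The pion channel by itself would give $8\times10^{-6}$.

We have not used ${\rm Im}\,I_-$ to strengthen the bound, because the magnetic moment diagrams correct it at this order by an amount comparable to its leading value.

**The high energy region.** In the kaon-pion difference the integral over $\nu$ in (12) converges. Expanding in $\Delta/\nu$, and to first order in the squared masses, the part of $I_+$ which comes from $\nu>\Lambda$ is

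$$\frac{m_K^2-m_\pi^2}{\Delta^2}\sum_{n\ge1}\frac n{(n+1)^2}\Big(\frac\Delta\Lambda\Big)^{n+1}.\tag{21}$$

This equals $0.11$ for $\Lambda=1.2$ GeV and $0.05$ for $\Lambda=1.5$ GeV, to be compared with $|I_+|=1.28$. The large result is therefore not produced by the ultraviolet end of the loop.

**The dependence on $m_s$.** For $m_\pi=0$ and $m_K\ll\Delta$, Eq. (15) becomes

$$A_{PV}\simeq\frac{eg\,W_K}{8\pi^2f}\,\frac{m_K^2}{\Delta^2}\,\ln^2\frac\Delta{m_K}\,,\qquad W_K=w_S\Delta\,.\tag{22}$$

The amplitude vanishes like $m_s\ln^2m_s$, more slowly than the SD term by a full power of $m_s$.

The double logarithm comes from the region $m_K\ll x\Delta\ll\Delta$ of $\bar J$, where $4\pi^2J(\omega)$ contains $-(m^2/2\omega)\ln(\omega/m)$. In this region one kaon is soft and the other is nearly on shell with momentum $k$, so only on-shell couplings enter. Form factor corrections and excited intermediate states remove the factor $1/\omega$ and leave single logarithms. This indicates that (22) holds even when $\Delta$ is not small. It is a power counting argument and not a proof, and our numbers do not depend on it.

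What has not been controlled should be stated plainly. Equations (16) and (20) are bounds at the stated orders of the chiral expansion, and are not theorems of QCD. Recoil corrections of relative size $\Delta/M_B$ are left out. More importantly, the channels $B^{(*)}\rho$ and $B_sK^*$ are open and have not been calculated. They could change the rate by a sizeable factor in either direction. A return to $10^{-8}$ would, however, require the omitted terms to cancel the complex amplitude $A_{PV}$ to about 10%, and to make $A_{PC}$ equally small. We know of no reason for such a cancellation.

## 7. A test free of the long distance loop

In view of these results, a branching ratio of $10^{-6}$, or even $10^{-5}$, could not by itself be attributed to new physics. The original criterion can nevertheless be recovered from CP violation, which has been advocated as a probe in radiative $D$ decays [23].

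Collect $A_{PV}$ and $A_{PC}$ into a vector, normalized so that its squared length is the branching ratio. Apart from a sign of $A_{PV}$ which does not affect the length, Eq. (1) gives the vectors $X+e^{\mp i\phi}Y$ for $B_c^\pm$. Here $X$ is the entire $\Sigma$ amplitude, $Y$ is the $\lambda_b$ amplitude, and $|\sin\phi|\simeq\sin\gamma=0.91$. The triangle inequality gives

$$\mathcal D\equiv\big(\sqrt{Br^+}-\sqrt{Br^-}\big)^2\le4\sin^2\!\phi\;\|Y\|^2.\tag{23}$$

This holds for any $X$, independently of the chiral expansion.

The meson loops contribute only about $|\lambda_b/\Sigma|^2\times10^{-5}<10^{-11}$ to $\|Y\|^2$, so $Y$ is dominated by weak annihilation. It is about 5% of the amplitude in (18), which justifies its neglect above. The annihilation estimates of Table 1 give $\mathcal D\le(5-7)\times10^{-9}$ in the SM. Since $|A_{CP}|^2\le2\mathcal D/(Br^++Br^-)$, they also limit the CP asymmetry to about 10% at the rate (18).

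A new dipole interaction adds a term $e^{\mp i\psi}Z$. For $\|Y\|\ll\|Z\|\ll\|X\|$ one finds

$$\sqrt{Br^+}-\sqrt{Br^-}\simeq2\sin\psi\;\frac{{\rm Im}\,(X^\dagger Z)}{\|X\|}\,.\tag{24}$$

The size of the LD amplitude has dropped out. Only its direction and strong phases matter, and Table 2 shows that such phases are present. Ref. [8] gives $\|Z\|^2\simeq1.1\times10^{-4}\,|C_7|^2$, with $|C_7|=0.3$ as a benchmark for what $D$ decays allow. For strong phases of order one, $\mathcal D$ exceeds the SM limit once $|{\rm Im}\,C_7|$ is above about $10^{-2}$.

## Summary

We have calculated the leading term of the SM amplitude for $B_c\to B_u^*\gamma$ in the chiral expansion. The GIM mechanism removes the local contributions at this order and leaves a finite difference of kaon and pion loops, which is absent from the earlier treatments. Its parity-violating part has no free parameter and leads to the bound (16), corresponding to a branching ratio of order $10^{-6}$. At the next order the absorptive part alone gives a few times $10^{-7}$, with factorized weak amplitudes.

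The vector meson channels remain to be included, and the precise rate is uncertain. There is, however, no longer a basis for regarding a branching ratio well above $10^{-8}$ as a signal of new physics. That role passes to $(\sqrt{Br^+}-\sqrt{Br^-})^2$, whose SM value is limited by weak annihilation alone.
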